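\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\arabic{section}.\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\tb}{\tilde b}
\newcommand{\tpi}{\tilde\pi}
\newcommand{\tX}{\tilde X}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Optimal error bounds for approximate diffusions]
{Optimal Wasserstein error bounds for approximate Langevin diffusions}
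\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sampling algorithms often replace the drift of a diffusion by a cheaper one,
which biases the stationary distribution. If the exact diffusion contracts the
$1$-Wasserstein distance like $Ce^{-\kappa t}$ and the drift error is at most
$\eps$, a theorem of Huggins and Zou bounds the bias by $C\eps/\kappa$. We show
that when the approximate drift is a gradient, $C$ can be replaced by
$1+\log C$, and that this constant is optimal for every $C\ge1$. When both
drifts are gradients, the same contraction hypothesis controls every
$p$-Wasserstein distance. The worst-case bias is
$(1+\log C+C^{1-2/p})\eps/\kappa$ up to a universal factor, uniformly in
$1\le p\le\infty$, and it is at most $3C\eps/\kappa$ for $p=\infty$. No bound
depends on the dimension, or on a curvature or smoothness constant. Finally, the
gradient structure of the approximation is essential: without it the constant
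$C$ is optimal, even for an exact Langevin diffusion in the plane.
\end{abstract}

\maketitle

\section{Introduction}

The expensive step in gradient-based sampling is usually the evaluation of
$\nabla\log\pi$. A common remedy is to run the Langevin dynamics of a surrogate
log-density, obtained for instance from a Taylor expansion or from a weighted
subset of the data. The sampler then converges to a distribution
$\tpi\neq\pi$, and one wants to bound the discrepancy in terms of the gradient
error and the mixing properties of the exact dynamics.

Huggins and Zou \cite[Theorem 3.1]{HZ} gave such a bound. If the exact diffusion
contracts the Wasserstein distance $W_1$ by a factor $C\rho^t$ in time $t$, and
the two drifts differ by at most $\eps$, then
\begin{equation}\label{eq:HZ}
W_1(\pi,\tpi)\le\frac{C\eps}{\log(1/\rho)}.
\end{equation}
They showed that Gaussian targets, for which $C=1$, give equality. For targets
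that are not log-concave, the available values of $C$ can be exponentially
large in the parameters of the problem. It is therefore natural to ask how the
error really depends on $C$, and whether the same hypothesis controls stronger
distances than $W_1$.

\textbf{Our contributions.}
We answer both questions for Langevin diffusions with surrogate log-densities.
The table shows the best constant $K$ in the inequality
$W_p(\pi,\tpi)\le K\eps/\log(1/\rho)$ when the exact drift is $\nabla\log\pi$.
Only $W_1$ contraction is assumed, and asymptotics are as $C\to\infty$.
\begin{center}
\medskip
\begin{tabular}{l|ccc}
approximate drift & $p=1$ & $1<p\le2$ & $2<p\le\infty$\\ \hline
gradient & $K=1+\log C$ & $K\sim\log C$ & $K\asymp C^{1-2/p}$\\
arbitrary & $K=C$ & $K\ge C$ & $K\ge C$
\end{tabular}
\medskip
\end{center}
Thus, for gradient approximations, \eqref{eq:HZ} can be improved exponentially
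in $C$ while $W_1$ is strengthened to $W_2$. Alternatively, at the price of a
factor $3$, $W_1$ can be strengthened to $W_\infty$. The value $1+\log C$ comes
from a refinement of \eqref{eq:HZ} that is valid for all drifts, and it does not
require the exact drift to be a gradient.

\textbf{Paper outline.}
Section~\ref{sec:prelim} sets out the assumptions and Section~\ref{sec:main}
states the results. Section~\ref{sec:overview} explains the arguments, and
Section~\ref{sec:discussion} compares them with earlier work. The upper bounds
are proved in Appendix~\ref{app:upper} and the lower bounds in
Appendix~\ref{app:lower}.

\section{Diffusions and preliminaries}\label{sec:prelim}

The exact and approximate diffusions on $\R^d$ are
\[
\dd X_t=b(X_t)\,\dd t+\sqrt2\,\dd B_t,\qquad
\dd\tX_t=\tb(\tX_t)\,\dd t+\sqrt2\,\dd B_t,
\]
where $B$ is a standard Brownian motion. We write $P_t$ for the semigroup of
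$X$, and $\nu P_t$ for the law of $X_t$ when $X_0\sim\nu$. The Euclidean norm is
$|\cdot|$, the Lipschitz constant of $f$ is $\|f\|_L$, and
$\nu(f)=\int f\,\dd\nu$. For $1\le p\le\infty$, the Wasserstein distance
$W_p(\mu,\nu)$ is the infimum of the $L^p$ norm of $|Y-Z|$ over couplings of
$Y\sim\mu$ and $Z\sim\nu$.

\begin{assumption}[Geometric contractivity]\label{asm:contr}
There are $C\ge1$ and $0<\rho<1$ such that
$W_1(\delta_xP_t,\delta_yP_t)\le C\rho^t|x-y|$ for all $x,y\in\R^d$ and $t\ge0$.
\end{assumption}

Equivalently, $\|P_tf\|_L\le C\rho^t\|f\|_L$ for all Lipschitz $f$. Taking $t=0$
shows that $C\ge1$ is no restriction. Throughout, we put
\[
\kappa=\log(1/\rho),\qquad \Lambda=1+\log C .
\]

\begin{assumption}[Regularity and drift error]\label{asm:reg}
The drifts $b$ and $\tb$ are $C^1$ and globally Lipschitz, and
$\|b-\tb\|_\infty=\sup_x|b(x)-\tb(x)|\le\eps$ for some $\eps>0$.
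\end{assumption}

These are the hypotheses of \cite[Theorem 3.1]{HZ}, with the conditions on $\pi$
and $\tpi$ omitted. They imply that the diffusions have unique invariant
distributions $\pi$ and $\tpi$, with positive $C^1$ densities
(Lemma~\ref{lem:basic}). If $\tb$ is a gradient, then $\tb=\nabla\log\tpi$, and
likewise for $b$.

\section{Main results}\label{sec:main}

Our first result refines \eqref{eq:HZ} by taking into account how far the exact
drift is from the score of $\tpi$.

\begin{theorem}[Logarithmic dependence on the prefactor]\label{thm:W1}
Let Assumptions~\ref{asm:contr} and~\ref{asm:reg} hold, and put
$\eps_*=\|b-\nabla\log\tpi\|_\infty\in[0,\infty]$. Then
\begin{equation}\label{eq:general}
W_1(\pi,\tpi)\le\int_0^\infty\min\{\eps_*,\,C\eps\rho^t\}\,\dd t .
\end{equation}
In particular, if $\tb$ is a gradient, then
\begin{equation}\label{eq:W1}
W_1(\pi,\tpi)\le\frac{(1+\log C)\,\eps}{\log(1/\rho)} .
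\end{equation}
\end{theorem}

Discarding the first term of the minimum in \eqref{eq:general} gives
\eqref{eq:HZ}. When both diffusions are Langevin diffusions, we can treat all
Wasserstein distances with no further assumption.

\begin{theorem}[Error in every Wasserstein distance]\label{thm:Wp}
Let Assumptions~\ref{asm:contr} and~\ref{asm:reg} hold, and let $b$ and $\tb$ be
gradients. Then
\begin{equation}\label{eq:W2Winf}
W_2(\pi,\tpi)\le\frac{(\Lambda+4\sqrt\Lambda)\,\eps}{\log(1/\rho)},
\qquad
W_\infty(\pi,\tpi)\le\frac{3C\eps}{\log(1/\rho)} .
\end{equation}
Moreover, there is a universal constant $c$ such that, for all $1\le p\le\infty$,
\begin{equation}\label{eq:Wp}
W_p(\pi,\tpi)\le c\,\frac{(1+\log C+C^{1-2/p})\,\eps}{\log(1/\rho)} .
\end{equation}
\end{theorem}

To state the matching lower bounds, let $K_p(C)$ be the supremum of
$\kappa W_p(\pi,\tpi)/\eps$ over all $d$, $\rho$, $\eps$ and all gradient drifts
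$b,\tb$ that satisfy the two assumptions with prefactor $C$. Define $K_p'(C)$ in
the same way, with $b$ a gradient and $\tb$ arbitrary.

\begin{theorem}[Optimality]\label{thm:sharp}
For every $C\ge1$ the following hold.
\begin{enumerate}
\item $K_1(C)=1+\log C$.
\item $K_p(C)\ge c'(1+\log C+C^{1-2/p})$ for all $1\le p\le\infty$, where $c'>0$
is universal.
\item $K_1'(C)=C$.
\end{enumerate}
Dimension $1$ suffices for the lower bounds in (1) and (2), and dimension $2$
for the lower bound in (3).
\end{theorem}

By (3), for each finite $p$ the bound \eqref{eq:Wp} becomes false if $\tb$ is
allowed to be arbitrary.

\begin{remark}[Scaling]\label{rem:scaling}
The process $\sqrt\kappa X_{t/\kappa}$ has drift
$\kappa^{-1/2}b(\cdot/\sqrt\kappa)$ and satisfies Assumption~\ref{asm:contr}
with the same $C$ and with $\rho=e^{-1}$. This change of variables divides
$\eps$ and $\eps_*$ by $\sqrt\kappa$ and multiplies distances by $\sqrt\kappa$.
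All our statements are invariant under it. In particular,
Theorem~\ref{thm:sharp} also holds with $\rho$ fixed.
\end{remark}

\begin{remark}[Polynomial contractivity]
Suppose that $C\rho^t$ in Assumption~\ref{asm:contr} is replaced by
$\omega(t)=C(t+\beta)^{-\alpha}$, with $\alpha>1$ and $\beta>0$. By the
semigroup property, Assumption~\ref{asm:contr} still holds with some constants.
For gradient $\tb$, the proof of Theorem~\ref{thm:W1} gives
\[
W_1(\pi,\tpi)\le\eps\int_0^\infty\min\{1,\omega(t)\}\,\dd t
=\eps\Big(\frac{\alpha}{\alpha-1}\,C^{1/\alpha}-\beta\Big).
\]
The corresponding bound in \cite{HZ} is $C\eps/((\alpha-1)\beta^{\alpha-1})$.
\end{remark}

\begin{example}
Suppose that $(b(x)-b(y))\cdot(x-y)$ is at most $\ell|x-y|^2$ for all $x,y$, and
at most $-k|x-y|^2$ when $|x-y|\ge R$. Fix $\ell,k>0$ and let $R\to\infty$.
Eberle \cite{Eberle} proved Assumption~\ref{asm:contr} with
$C=2e^{\ell R^2/8}$ and $1/\kappa=O(R^{-1}e^{\ell R^2/8})$. With these constants
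\eqref{eq:HZ} gives $W_1=O(R^{-1}e^{\ell R^2/4}\eps)$. For gradient drifts,
Theorem~\ref{thm:Wp} gives $W_2=O(Re^{\ell R^2/8}\eps)$.
\end{example}

\section{Overview of analysis techniques}\label{sec:overview}

The proof of \eqref{eq:HZ} bounds the Lipschitz constant of the solution of the
Stein equation by $C/\kappa$. This Stein factor can really be of order
$C/\kappa$ (Remark~\ref{rem:stein}), so a different idea is needed for
\eqref{eq:W1}. We start the exact diffusion from $\tpi$ and write
\[
W_1(\tpi,\pi)\le W_1(\tpi,\tpi P_t)+W_1(\tpi P_t,\pi).
\]
The argument of \cite{HZ} bounds the second term by $C\eps\rho^t/\kappa$. We show
that the first term is at most $\eps_*t$, however strongly $P_t$ expands
distances. The reason is that the path law is close in relative entropy to that
of a stationary reversible diffusion, whose increments are sub-Gaussian by the
forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}.

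For $W_\infty$ we use Strassen's theorem, which reduces the problem to comparing
$\tpi(A)$ and $\pi(B)$ for distant sets $A$ and $B$. We enlarge both sets while
moving the weight $\dd\tpi/\dd\pi$ from one to the other. The Stein factor gives
two differential inequalities for the product of the weighted masses, and the
gain from the first pays for the loss in the second.

For finite $p$ there are two regimes. For large $\eps$ we use Gaussian
concentration with variance $\Lambda/\kappa$, which follows by applying
Theorem~\ref{thm:W1} to exponential tilts. For small $\eps$ we transport mass
along the gradient of a Stein solution. This gradient obeys an $L^2$ bound that
is free of $C$ and an $L^\infty$ bound that is linear in $C$, which explains the
exponent $1-2/p$.

The example for Theorem~\ref{thm:sharp}(3) is a quadratic bowl into which a
narrow, gently rising spiral road has been cut. A small force directed along
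the road carries the mass far from the minimum, but such a force is not a
gradient.

\section{Discussion}\label{sec:discussion}

\textbf{Related work.}
For uniformly ergodic Markov chains, Mitrophanov \cite{Mitrophanov} obtained
total variation perturbation bounds that are logarithmic in the prefactor. He
splits time at the same point as we do, and uses the fact that Markov kernels
never increase total variation. Rudolf and Schweizer \cite{RS} proved
Wasserstein bounds that are linear in $C$, and noted in their Remark~3.3 that
this a priori estimate is in general unavailable for other metrics.
Lemma~\ref{lem:speed} is our substitute for it. Theorem~\ref{thm:sharp}(3) shows
that there is none for general drifts.

Relative entropy on path space is a standard tool for transport inequalities
\cite{DGW} and for sensitivity bounds. Birrell \cite{Birrell} uses it, together
with a log-Sobolev inequality, to treat perturbations of both the drift and the
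noise. Bounds on $W_1$ and $W_2$ in terms of Fisher information, which allow
non-uniform drift errors, are developed in \cite{GLWY,HCKB}.

For $\kappa$-strongly log-concave targets, where $C=1$, the sharp bound
$W_\infty\le\eps/\kappa$ is known; see Khudiakova, Maas and Pedrotti \cite{KMP}
and the references there. Beyond that case, the usual route to a $W_p$
perturbation bound is to prove $W_p$ contraction first. Monmarch\'e
\cite{Monmarche} extended \eqref{eq:HZ} in this way at high temperature. Lu
\cite{Lu} recently proved $W_p$ contraction for all $p\le\infty$ and at every
temperature, for semiconvex potentials that are dissipative at large distances.
The resulting perturbation bounds are linear in the $W_p$ prefactor and depend
on a lower curvature bound. Theorem~\ref{thm:Wp} involves only the two constants
of $W_1$ contraction.

\textbf{Conclusion.}
For Langevin diffusions with surrogate log-densities, we have determined the
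worst-case bias exactly in $W_1$, to leading order in $W_2$, and up to a
universal factor in every $W_p$. We have not determined the exact constants for
$p>1$. For non-gradient drifts and $p>1$ we prove only lower bounds. All our
results concern a uniform bound on the drift error.

\appendix

\section{Proofs of the error bounds}\label{app:upper}

In this appendix Assumptions~\ref{asm:contr} and~\ref{asm:reg} are in force. By
Remark~\ref{rem:scaling} we take $\kappa=1$. For a set $A$ we write
$d_A=\dist(\cdot,A)$.

\subsection{The bound in $W_1$}

The first lemma is the estimate of \cite{HZ}, started at time $t$.

\begin{lemma}\label{lem:basic}
Each diffusion has a unique invariant distribution. It has a positive $C^1$
density and integrates $e^{\lambda|x|}$ for every $\lambda$. If the drift is
$\nabla U$, the density is proportional to $e^U$. For all $t\ge0$,
\begin{equation}\label{eq:tail}
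W_1(\tpi P_t,\pi)\le C\eps e^{-t}.
\end{equation}
\end{lemma}

\begin{proof}
The contraction mapping theorem gives an invariant distribution $\pi$ of $X$
with finite first moment, and
$|P_T\phi(x)-\pi(\phi)|\le Ce^{-T}\|\phi\|_L\,\pi(|x-\cdot|)$ for Lipschitz
$\phi$. The function $(s,x)\mapsto P_s\phi(x)$ is continuous. By interior
parabolic regularity, it is a classical solution of the backward equation for
$s>0$. It\^o's formula therefore gives
\begin{equation}\label{eq:ito}
\phi(\tX_T)=P_T\phi(\tX_0)+\int_0^T\nabla P_{T-s}\phi(\tX_s)\cdot
\big((\tb-b)(\tX_s)\,\dd s+\sqrt2\,\dd B_s\big).
\end{equation}
Take $\phi=|\cdot|$ and $\tX_0=0$. The drift term is at most $C\eps$, and the
martingale has quadratic variation at most $C^2$. Hence
$\sup_T\E e^{\lambda|\tX_T|}<\infty$ for every $\lambda$. The
Krylov--Bogoliubov theorem yields an invariant distribution $\tpi$ with all
exponential moments. The case $\tb=b$ covers $\pi$.

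Uniqueness, positivity and regularity are standard consequences of ellipticity,
as is Harris recurrence. If the drift is $\nabla U$, then $e^U\dd x$ is an
invariant measure, so by recurrence it is a multiple of the invariant
distribution.

Finally, let $\|f\|_L\le1$, and take $\phi=P_tf$ and $\tX_0\sim\tpi$ in
\eqref{eq:ito}. Taking expectations gives
$|\tpi(P_tf)-\tpi(P_{t+T}f)|\le\eps\int_t^{t+T}Ce^{-s}\,\dd s$. Let $T\to\infty$.
\end{proof}

\begin{lemma}[Speed limit]\label{lem:speed}
Let $\nu$ be a probability measure with finite first moment and a positive $C^1$
density. If $\|b-\nabla\log\nu\|_\infty\le\delta<\infty$, then
$W_1(\nu,\nu P_t)\le\delta t$ for all $t\ge0$.
\end{lemma}

\begin{proof}
It suffices to show that $\nu(P_tf)-\nu(f)\le\delta t$ for $f\in C_c^\infty$
with $\|f\|_L\le1$. Put $U=\log\nu$, and let $\zeta$ be an even mollifier
supported in the ball of radius $r$. The field
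$\nabla(U*\zeta)=b*\zeta+(\nabla U-b)*\zeta$ is smooth, Lipschitz, and within
$\delta+r\|b\|_L$ of $b$. Also $|U*\zeta-U|\le\delta r+\|b\|_Lr^2$. Letting
$r\to0$, we may therefore assume that $\nabla U$ is smooth and Lipschitz.

Let $(x_s)_{s\le t}$ denote the coordinate process on path space. Let
$\mathbb P$ be the law of $X$ started from $\nu$. Let $\mathbb Q$ be the law of
the stationary diffusion with generator $\mathcal A=\Delta+\nabla U\cdot\nabla$,
which is invariant under time reversal. Put
\[
D=f(x_t)-f(x_0),\qquad M=D-\int_0^t\mathcal Af(x_s)\,\dd s,\qquad
\hat M=-D-\int_0^t\mathcal Af(x_s)\,\dd s .
\]
Under $\mathbb Q$, $M$ is the final value of a martingale that starts at $0$ and
has quadratic variation at most $2t$. By time reversal, $\hat M$ has the same
law as $M$. Since $D=(M-\hat M)/2$, the Cauchy--Schwarz inequality gives
\[
\E_{\mathbb Q}e^{\lambda D}\le
\big(\E_{\mathbb Q}e^{\lambda M}\;\E_{\mathbb Q}e^{-\lambda\hat M}\big)^{1/2}
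\le e^{\lambda^2t}.
\]
Girsanov's theorem gives
$\mathrm{KL}(\mathbb P\,\|\,\mathbb Q)
=\frac14\E_{\mathbb P}\int_0^t|b-\nabla U|^2(x_s)\,\dd s\le\delta^2t/4$.
By the Donsker--Varadhan inequality,
$\lambda\E_{\mathbb P}D\le\lambda^2t+\delta^2t/4$ for all $\lambda>0$. Optimizing
over $\lambda$ gives $\E_{\mathbb P}D\le\delta t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W1}]
If $\eps_*=\infty$, use \eqref{eq:tail} with $t=0$. Otherwise the two lemmas give
$W_1(\pi,\tpi)\le\eps_*t+\int_t^\infty C\eps e^{-s}\,\dd s$ for every $t\ge0$.
The infimum over $t$ is the right side of \eqref{eq:general}. If $\tb$ is a
gradient, then $\eps_*\le\eps$, and $t=\log C$ gives \eqref{eq:W1}.
\end{proof}

\subsection{Concentration and Stein solutions}

For the rest of this appendix, $b$ and $\tb$ are gradients. Thus $\tpi=h\pi$,
where $h=e^g$ and $\|g\|_L\le\eps$. We abbreviate $W_p=W_p(\pi,\tpi)$. The norms
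$\|\cdot\|_q$, variances and covariances are taken with respect to $\pi$.

\begin{lemma}\label{lem:conc}
If $\|f\|_L\le1$ and $\lambda\ge0$, then
\begin{equation}\label{eq:conc}
\tpi\big(e^{\lambda(f-\pi(f))}\big)\le e^{\Lambda(\eps\lambda+\lambda^2/2)},
\qquad
\pi\big(e^{\lambda(f-\pi(f))}\big)\le e^{\Lambda\lambda^2/2}.
\end{equation}
Consequently, for $2\le p<\infty$,
\begin{equation}\label{eq:large}
W_p\le\Lambda\eps+2\sqrt{p\Lambda}.
\end{equation}
\end{lemma}

\begin{proof}
By mollification we may assume that $\nabla f$ is smooth and Lipschitz. The
drift $\tb+\lambda\nabla f$ is a gradient within $\eps+\lambda$ of $b$, and its
invariant distribution is $\nu_\lambda\propto e^{\lambda f}\tpi$. By
Theorem~\ref{thm:W1},
\[
\frac{\dd}{\dd\lambda}\log\tpi\big(e^{\lambda(f-\pi(f))}\big)
=\nu_\lambda(f)-\pi(f)\le\Lambda(\eps+\lambda).
\]
Integration gives the first bound in \eqref{eq:conc}. The second is the case
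$\tb=b$, $\eps\to0$.

Let $0<u<1$ and $r(u)=\sqrt{2\Lambda\log(1/u)}$. Suppose that $\tpi(A)\ge u$ and
$\pi(B)\ge u$. Chernoff's bound for $-d_B$ under $\pi$ gives
$\pi(d_B)\le r(u)$. For $d_B$ under $\tpi$ it gives
$\dist(A,B)-\pi(d_B)\le\Lambda\eps+r(u)$. Hence
$\dist(A,B)\le\Lambda\eps+2r(u)$.

Now let $\phi,\psi$ be bounded continuous functions with
$\phi(x)+\psi(y)\le|x-y|^p$. Define the quantiles
$\phi^*(u)=\sup\{a:\tpi(\phi\ge a)\ge u\}$ and
$\psi^*(u)=\sup\{a:\pi(\psi\ge a)\ge u\}$. The preceding bound applies to
$A=\{\phi\ge\phi^*(u)\}$ and $B=\{\psi\ge\psi^*(u)\}$, so
\[
\tpi(\phi)+\pi(\psi)=\int_0^1\big(\phi^*(u)+\psi^*(u)\big)\,\dd u
\le\int_0^1\big(\Lambda\eps+2r(u)\big)^p\,\dd u .
\]
Kantorovich duality and Minkowski's inequality give \eqref{eq:large}, because
$\|r\|_{L^p(0,1)}=\sqrt{2\Lambda}\,\Gamma(1+p/2)^{1/p}\le\sqrt{p\Lambda}$ for
$p\ge2$.
\end{proof}

The next lemma collects known facts. The $L^\infty$ bound is the Stein factor of
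\cite{HZ}, and the passage from contraction to a spectral gap is classical; see,
e.g., \cite[Proposition 30]{Ollivier}.

\begin{lemma}\label{lem:stein}
For $f\in H^1(\pi)$ we have $\Var(f)\le\|\nabla f\|_2^2$. There is a vector
field $w_f$, linear in $f$, such that
\begin{equation}\label{eq:stein}
\Cov(f,\phi)=\pi(w_f\cdot\nabla\phi)\quad\text{for all }\phi\in H^1(\pi).
\end{equation}
It satisfies $\|w_f\|_2\le\|\nabla f\|_2$ and $\|w_f\|_\infty\le C\|f\|_L$.
\end{lemma}

\begin{proof}
The semigroup $P_t$ is self-adjoint on $L^2(\pi)$, with Dirichlet form
$\|\nabla f\|_2^2$ on $H^1(\pi)$. A centered Lipschitz function satisfies
$\|P_tf\|_2=O(e^{-t})$, so its spectral measure gives no mass to $[0,1)$. Such
functions are dense among centered functions, which proves the Poincar\'e
inequality. Put $u=\int_0^\infty(P_tf-\pi(f))\,\dd t$ and $w_f=\nabla u$. Then
\eqref{eq:stein} holds, and $\|u\|_L\le C\|f\|_L$ by
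Assumption~\ref{asm:contr}. Finally,
$\|\nabla u\|_2^2=\Cov(f,u)\le\|\nabla f\|_2\|\nabla u\|_2$.
\end{proof}

\subsection{The bound in $W_\infty$}

By Lemma~\ref{lem:stein}, the hypothesis of the next proposition holds with
$S=C$.

\begin{proposition}\label{prop:Winf}
Suppose that
\begin{equation}\label{eq:cov}
\Cov(f,\phi)\le S\,\|f\|_L\,\pi(|\nabla\phi|)
\end{equation}
for all Lipschitz $f$ and all compactly supported Lipschitz $\phi$. Then
$W_\infty\le3S\eps$.
\end{proposition}

\begin{proof}
Put $s=S\eps$. By Strassen's theorem \cite{Strassen}, $W_\infty\le3s$ holds if
$\tpi(A)\le\pi(d_A\le3s)$ for all closed $A$. By inner regularity it suffices to
show that
\begin{equation}\label{eq:goal}
\tpi(A)+\pi(B)\le1
\end{equation}
for nonempty compact sets $A,B$ with $\dist(A,B)>3s$. Choose $\eta>0$ such that
$\dist(A,B)\ge3s+2\eta$. Let $\chi$ be smooth and non-increasing, equal to $1$
on $(-\infty,0]$ and to $0$ on $[\eta,\infty)$. For $r\ge0$ and
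$0\le\theta\le1$, define
\[
\phi=\chi(d_A-r)\,e^{\theta g},\qquad F_A(r,\theta)=\log\pi(\phi).
\]
Almost everywhere $|\nabla\phi|\le\partial_r\phi+\theta\eps\phi$. Dividing
\eqref{eq:cov} by $\pi(\phi)$, we get
\[
\frac{\pi(f\phi)}{\pi(\phi)}-\pi(f)\le S\|f\|_L\,(\partial_rF_A+\theta\eps).
\]
We have $d_A\le r+\eta$ on the support of $\phi$. The choices $f=-d_A$ and
$f=\pm g$ therefore give
\[
\pi(d_A)-r-\eta\le S(\partial_rF_A+\theta\eps),\qquad
|\partial_\theta F_A-\pi(g)|\le s(\partial_rF_A+\theta\eps).
\]
The same inequalities hold for $F_B$. Put
$G(r,\theta)=F_A(r,\theta)+F_B(r,1-\theta)$. Adding the inequalities for $A$ at
$\theta$ and for $B$ at $1-\theta$, and using $d_A+d_B\ge3s+2\eta$, we obtain
\[
3s-2r\le S(\partial_rG+\eps),\qquad
|\partial_\theta G|\le s(\partial_rG+\eps).
\]
Integrating the first inequality over $0\le r\le s$ gives
$G(s,1)-G(0,1)\ge s\eps$. The second gives
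$\frac{\dd}{\dd t}G(s+st,1-t)\ge-s\eps$, so $G(2s,0)-G(s,1)\ge-s\eps$. Hence
\[
\tpi(A)\,\pi(B)\le e^{G(0,1)}\le e^{G(2s,0)}\le(1-\pi(B))(1-\tpi(A)).
\]
The last step holds because $\chi(d_A-2s)$ vanishes on $B$ and $\chi(d_B-2s)$
vanishes on $A$. Expanding the product gives \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Wp}}

The $W_\infty$ bound is Proposition~\ref{prop:Winf} with $S=C$. For
$2\le p<\infty$ we interpolate the densities linearly, as in
\cite{Peyre,Ledoux}. By Lemma~\ref{lem:basic}, $h\in H^1(\pi)$. Put $w=w_h$. By
\eqref{eq:stein}, the curve $\mu_t=(1-t+th)\pi$ solves the continuity equation
with velocity $v_t=w/(1-t+th)$. Hence
$W_p\le\int_0^1\|v_t\|_{L^p(\mu_t)}\,\dd t$ by \cite[Theorem 8.3.1]{AGS}. The
factor $(1-t+th)^{1/p-1}$ is bounded both by $(1-t)^{1/p-1}$ and by $1+1/h$, so
\begin{equation}\label{eq:small}
W_p\le p\,\|w\|_p\qquad\text{and}\qquad W_p\le\|(1+1/h)\,w\|_p .
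\end{equation}

\emph{The case $p\le2$.}
The Poincar\'e inequality gives
$\|\nabla h\|_2^2\le\eps^2\|h\|_2^2\le\eps^2(1+\|\nabla h\|_2^2)$. If
$\eps^2\le1/2$, it follows that $W_2\le2\|\nabla h\|_2\le2\sqrt2\,\eps$. If
$\eps^2>1/2$, then \eqref{eq:large} gives $W_2\le(\Lambda+4\sqrt\Lambda)\eps$.
This proves \eqref{eq:W2Winf}, and also \eqref{eq:Wp} for $p\le2$.

\emph{An $L^q$ bound on $w$.}
Since $\pi(e^g)=1$, Jensen's inequality and \eqref{eq:conc} give
$-\Lambda\eps^2/2\le\pi(g)\le0$. Using \eqref{eq:conc} again, we get
\begin{equation}\label{eq:moments}
\|h\|_r\le e^{r\Lambda\eps^2/2},\qquad \|1/h\|_r\le e^{r\Lambda\eps^2}
\qquad(r\ge1).
\end{equation}
The function $h$ need not be Lipschitz, so we decompose it. Let $h_0=\min(h,1)$
and $h_k=\min(h,2^k)-\min(h,2^{k-1})$ for $k\ge1$. Then $h=\sum_kh_k$ in
$H^1(\pi)$, so $w=\sum_kw_{h_k}$ in $L^2(\pi)$. We have
$|\nabla h_k|\le2^k\eps\mathbf 1_{E_k}$ almost everywhere, where $E_0=\R^d$ and
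$E_k=\{h>2^{k-1}\}$. For $2\le q<\infty$, Lemma~\ref{lem:stein} gives
\[
\|w_{h_k}\|_q\le\|w_{h_k}\|_\infty^{1-2/q}\,\|w_{h_k}\|_2^{2/q}
\le C^{1-2/q}\,2^k\eps\,\pi(E_k)^{1/q}.
\]
By Markov's inequality, $\pi(E_k)^{1/q}\le4^{1-k}\|h\|_{2q}^2$ for $k\ge1$.
Summing over $k$ and using \eqref{eq:moments}, we obtain
\begin{equation}\label{eq:wq}
\|w\|_q\le5\,e^{2q\Lambda\eps^2}\,C^{1-2/q}\,\eps .
\end{equation}

\emph{The case $2\le p\le4$.}
If $\Lambda\eps^2\le1$, then \eqref{eq:small} and \eqref{eq:wq} give
$W_p\le20e^8C^{1-2/p}\eps$. Otherwise \eqref{eq:large} gives
$W_p\le5\Lambda\eps$.

\emph{The case $4\le p\le\Lambda$.}
If $\Lambda\eps\ge1$, then \eqref{eq:large} gives $W_p\le3\Lambda^2\eps$. This
suffices because $\Lambda^2\le16\sqrt C\le16C^{1-2/p}$. If $\Lambda\eps<1$,
define $q$ by $1/q=1/p-1/(2\Lambda)$. Then $q\le2\Lambda$ and
$C^{1-2/q}\le eC^{1-2/p}$. By H\"older's inequality and
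\eqref{eq:small}--\eqref{eq:wq},
\[
W_p\le\|1+1/h\|_{2\Lambda}\,\|w\|_q\le5e^5(1+e^2)\,C^{1-2/p}\eps .
\]

\emph{The case $p\ge\Lambda$.}
Here $C^{2/p}\le e^2$, so $W_p\le W_\infty\le3e^2C^{1-2/p}\eps$. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:lower}

The upper bounds in (1) and (3) follow from Theorem~\ref{thm:W1}. The translated
Gaussians of \cite{HZ} show that $K_p'(C)\ge K_p(C)\ge1$. We may therefore
assume that $C>1$.

\subsection{A low-noise reduction}

\begin{lemma}\label{lem:lownoise}
Let $V$ be smooth on $\R^d$, with bounded second and third derivatives and
$\nabla V(0)=0$. Suppose that the flow $\Phi_t$ of $\beta=-\nabla V$ satisfies
$\|D\Phi_t(x)\|\le C_0e^{-t}$ for all $x$ and $t\ge0$, where $C_0<C$. Let
$\Omega$ be the connected component of $\{|\beta|<\eps\}$ that contains $0$, and
let $x_*\in\Omega$. Then $K_1'(C)\ge|x_*|/\eps$. If $d=1$, then also
$K_1(C)\ge|x_*|/\eps$.
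\end{lemma}

\begin{proof}
Since $\Phi_t(x)\to0$ and $\beta(\Phi_t(x))=D\Phi_t(x)\beta(x)$, integration in
$t$ gives $|x|\le C_0|\nabla V(x)|$. As $\Omega$ is open and connected, there is
a smooth diffeomorphism $T$ of $\R^d$ with $T(x_*)=0$ that is the identity
outside a compact set $E\subset\Omega$. Put $\Psi=V\circ T$. Then $\Psi$ has a
bounded Hessian, and $|\nabla\Psi(x)|\ge a|x-x_*|$ for some $a>0$. Choose
$\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $E$. For
$0<\gamma<1$, set
\[
\tilde\beta=-(1-\chi+\gamma\chi)\nabla\Psi .
\]
Since $\nabla\Psi=-\beta$ outside $E$, we have
$\tilde\beta-\beta=-\chi(\beta+\gamma\nabla\Psi)$. Fix $\gamma$ so small that
$\|\tilde\beta-\beta\|_\infty\le\eps$.

Consider the drifts $b(x)=N\beta(x/N)$ and $\tb(x)=N\tilde\beta(x/N)$. They
satisfy Assumption~\ref{asm:reg} with error $N\eps$. The drift $b$ is a gradient,
and so is $\tb$ if $d=1$. The process $Y=X/N$ solves
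$\dd Y_t=\beta(Y_t)\,\dd t+\sqrt2N^{-1}\dd B_t$.

Fix $0<\kappa<1$, and choose $t_0$ with $C_0e^{-t_0}<e^{-\kappa t_0}$. By
Gr\"onwall's inequality, the derivative of $Y_t$ with respect to its starting
point $y$ satisfies $\E\|D_yY_t-D\Phi_t(y)\|=O(1/N)$, uniformly in $y$ and
$t\le t_0$. For large $N$ and $\|f\|_L\le1$, it follows that
$\|P_tf\|_L\le Ce^{-\kappa t}$ for $t\le t_0$, and that
$\|P_{t_0}f\|_L\le e^{-\kappa t_0}$. By the semigroup property,
Assumption~\ref{asm:contr} holds with constants $C$ and $\rho=e^{-\kappa}$.

Let $\nu_N$ be the image of $\tpi$ under $x\mapsto x/N$. Stationarity gives
$\nu_N(\tilde\beta\cdot\nabla\Psi+N^{-2}\Delta\Psi)=0$, so
\[
\gamma a^2\,\nu_N(|\cdot-x_*|^2)\le N^{-2}\|\Delta\Psi\|_\infty .
\]
Thus $\nu_N\to\delta_{x_*}$ in $W_1$. The same argument with $V$ in place of
$\Psi$ shows that the image of $\pi$ tends to $\delta_0$. Hence
$\kappa W_1(\pi,\tpi)/(N\eps)\to\kappa|x_*|/\eps$. Let $\kappa\to1$.
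\end{proof}

\subsection{Proof of (1)}

Let $1<R<1+\log C$ and $\delta>0$. Choose a smooth non-increasing function
$\beta$ on $\R$ such that $\beta(x)=-x$ for $x\le1$, $\beta(R)>-1-\delta$, and
$\beta'=-1$ on $[R,\infty)$. Since $\beta\le-1$ on $[1,R]$, a trajectory spends
time at most $R-1$ in that interval. Therefore
\[
\Phi_t'(x)=\exp\int_0^t\beta'(\Phi_s(x))\,\dd s\le e^{R-1}e^{-t},
\]
and $e^{R-1}<C$. Also $|\beta|<1+\delta$ on $[0,R]$. Lemma~\ref{lem:lownoise}
gives $K_1(C)\ge R/(1+\delta)$. Let $\delta\to0$ and $R\to1+\log C$. \qed

\subsection{Proof of (2)}

By (1), $K_p(C)\ge1+\log C$. It remains to bound $K_p(C)$ below by a universal
multiple of $C^{1-2/p}$, and we may assume that $C$ exceeds a universal
constant. Choose a smooth even function $a:\R\to[1,C]$ that equals $C$ on
$[-1/C,1/C]$ and $1$ outside $[-2/C,2/C]$. Put
\[
\psi(x)=\int_0^xa,\qquad b=-\frac{\psi+a'}{a},\qquad \tb=b+\eps .
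\]
Both drifts are smooth and Lipschitz. We have $\psi''+b\psi'=-\psi$, so
$P_t\psi=e^{-t}\psi$. Solutions started at $x>y$ and driven by the same noise
stay ordered. Hence
\[
\E|X_t^x-X_t^y|\le\E[\psi(X_t^x)-\psi(X_t^y)]
=e^{-t}(\psi(x)-\psi(y))\le Ce^{-t}|x-y|,
\]
and Assumption~\ref{asm:contr} holds with $\kappa=1$.

The density $\pi$ is proportional to the even function
$a(x)^{-1}\exp(-\int_0^x\psi/a)$. Since $x\le\psi(x)\le x+2$ for $x\ge0$, this
function is at most $1$ on $[0,1]$, and it lies between $e^{-x^2/2-2x}$ and
$e^{-(x^2-1)/2}$ for $x\ge1$. On $[-1/C,1/C]$ it is at most $1/C$. So there are
universal constants $c_1\ge1$ and $c_2>0$ such that, for $0<\eps\le1$,
\[
\pi([-1/C,0])\le\frac{c_1}{C^2},\qquad
\tpi((0,\infty))-\frac12=\frac{\pi(\sinh(\eps|x|))}{2\pi(\cosh(\eps x))}
\ge c_2\eps .
\]
Take $\eps=2c_1/(c_2C^2)$, which is at most $1$ for large $C$. Then
$\pi((-\infty,-1/C))\ge\frac12-c_1C^{-2}$ and
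$\tpi((0,\infty))\ge\frac12+2c_1C^{-2}$. Every coupling must therefore move mass
at least $C^{-2}$ over a distance at least $1/C$. For all $1\le p\le\infty$,
\[
W_p(\pi,\tpi)\ge C^{-1-2/p}=\frac{c_2}{2c_1}\,C^{1-2/p}\eps .
\]
This proves (2). \qed

\begin{remark}\label{rem:stein}
In this example $W_\infty/\eps$ is of order $C$. By
Proposition~\ref{prop:Winf}, the best Stein factor
$\sup\{\|w_f\|_\infty:\|f\|_L\le1\}$ is then also of order $C$.
\end{remark}

\subsection{Proof of (3)}

Fix $R>1$ and $0<\delta<1$ with $(1+\delta)R<C$. In polar coordinates on $\R^2$,
let $\Gamma$ be the arc of the spiral $r=e^{\delta\vartheta/R}$ on which
$1/2\le r\le R$. Near $\Gamma$, let $s$ be the signed distance to the spiral and
let $n=\nabla s$, with the sign chosen so that $n\cdot x>0$. For $x\in\Gamma$,
the component of $x$ tangent to $\Gamma$ has length at most $\delta$, and
$n\cdot x=|x|(1+\delta^2/R^2)^{-1/2}>1/3$.

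Choose a bounded open neighborhood $U$ of $\Gamma$ on which $s$ is smooth and
$n\cdot x>1/3$. Choose $\alpha\in C_c^\infty(U)$ with $0\le\alpha\le1$ and
$\alpha=1$ on $\Gamma$. Choose $\phi\in C_c^\infty(\R)$ with
$-\delta\le\phi'\le\phi'(0)=1-1/R$. For small $\eta>0$, define
\[
V(x)=\tfrac12|x|^2-\eta\,\alpha(x)\,(n\cdot x)\,\phi(s/\eta),\qquad
k=\alpha\,\phi'(s/\eta),\qquad J=I-k\,nn^\top,
\]
where terms containing $\alpha$ are zero outside $U$. In what follows, implicit
constants do not depend on $\eta$ or on the trajectory. The eigenvalues of $J$
lie in $[1/R,1+\delta]$, and
\begin{equation}\label{eq:beta}
\beta=-\nabla V=-Jx+O(\eta).
\end{equation}
Outside the thin set $Z=\{x\in\supp\alpha:s(x)/\eta\in\supp\phi\}$ we have
exactly $\beta=-x$ and $J=I$.

\emph{Step 1: every trajectory of $\beta$ spends time $O(\eta)$ in $Z$.}
For small $\eta$, \eqref{eq:beta} gives $x\cdot\beta\le-|x|^2/(2R)$ everywhere.
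Since $U$ is bounded and $|x|>1/3$ on $U$, the total time spent in $U$ is
$O(1)$. The speed is bounded on $U$, so each visit to $U$ that meets
$\supp\alpha$ lasts for a time bounded below. Hence there are $O(1)$ such
visits. In $U$ we have
\begin{equation}\label{eq:sdot}
\dot s=n\cdot\beta=-(1-k)(n\cdot x)+O(\eta)\le-1/(4R),
\end{equation}
so each visit spends time $O(\eta)$ in $Z$.

\emph{Step 2: contraction.}
Put $m=\eta^{-1}\alpha\,\phi''(s/\eta)\,(n\cdot x)$. On $Z$, differentiating $V$
twice and using \eqref{eq:sdot} gives
\[
D\beta=m\,nn^\top+O(1),\qquad \dot J=m(1-k)\,nn^\top+O(1),
\]
where the dot is the derivative along the flow. Since
$nn^\top J=(1-k)nn^\top$, the terms of order $1/\eta$ cancel in
$(D\beta)J-\dot J$. Let $\xi$ solve the linearized equation
$\dot\xi=(D\beta)\xi$, and put $\zeta=J^{-1}\xi$. Then
\[
\dot\zeta=J^{-1}\big((D\beta)J-\dot J\big)\zeta .
\]
The matrix on the right is $O(1)$ on $Z$ and equals $-I$ elsewhere. By Step~1,
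$|\zeta_t|\le e^{-t+O(\eta)}|\zeta_0|$. Therefore
$\|D\Phi_t\|\le C_0e^{-t}$ with $C_0=(1+\delta)Re^{O(\eta)}$, and $C_0<C$ for
small $\eta$.

\emph{Step 3: the drift is small along the spiral.}
On $\Gamma$, the matrix $J$ divides the normal component of $x$ by $R$ and fixes
the tangential one. By \eqref{eq:beta}, $|\beta|\le1+\delta+O(\eta)$ there. The
same bound holds on the disc $\{|x|\le1/2\}$. The union of this disc and
$\Gamma$ is connected, and it contains $0$ and a point of norm $R$. For small
$\eta$, Lemma~\ref{lem:lownoise} gives $K_1'(C)\ge R/(1+2\delta)$. Let
$\delta\to0$ and then $R\to C$. \qed

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e.
\emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}.
2nd ed., Birkh\"auser, 2008.

\bibitem{Birrell} J.~Birrell. Sensitivity of SDE solutions to perturbations of
the diffusion and drift. arXiv:2606.06231.

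\bibitem{DGW} H.~Djellout, A.~Guillin and L.~Wu. Transportation cost-information
inequalities and applications to random dynamical systems and diffusions.
\emph{Ann. Probab.} 32, 2004.

\bibitem{Eberle} A.~Eberle. Reflection couplings and contraction rates for
diffusions. \emph{Probab. Theory Related Fields} 166, 2016.

\bibitem{GLWY} A.~Guillin, C.~L\'eonard, L.~Wu and N.~Yao.
Transportation-information inequalities for Markov processes.
\emph{Probab. Theory Related Fields} 144, 2009.

\bibitem{HCKB} J.~H.~Huggins, T.~Campbell, M.~Kasprzak and T.~Broderick.
Practical bounds on the error of Bayesian posterior approximations: a
nonasymptotic approach. arXiv:1809.09505.

\bibitem{HZ} J.~H.~Huggins and J.~Zou. Quantifying the accuracy of approximate
diffusions and Markov chains. \emph{AISTATS}, 2017. arXiv:1605.06420.

\bibitem{KMP} K.~A.~Khudiakova, J.~Maas and F.~Pedrotti. $L^\infty$-optimal
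transport of anisotropic log-concave measures and exponential convergence in
Fisher's infinitesimal model. arXiv:2402.04151.

\bibitem{Ledoux} M.~Ledoux. On optimal matching of Gaussian samples.
\emph{Zap. Nauchn. Sem. POMI} 457, 2017.

\bibitem{Lu} Y.~Lu. Uniform functional inequalities, Wasserstein and entropic
contraction for Langevin diffusion without global dissipativity.
arXiv:2612.47142.

\bibitem{LZ} T.~J.~Lyons and W.~Zheng. A crossing estimate for the canonical
process on a Dirichlet space and a tightness result.
\emph{Ast\'erisque} 157--158, 1988.

\bibitem{Mitrophanov} A.~Yu.~Mitrophanov. Sensitivity and convergence of
uniformly ergodic Markov chains. \emph{J. Appl. Probab.} 42, 2005.

\bibitem{Monmarche} P.~Monmarch\'e. Wasserstein contraction and Poincar\'e
inequalities for elliptic diffusions at high temperature. arXiv:2201.07523.

\bibitem{Ollivier} Y.~Ollivier. Ricci curvature of Markov chains on metric
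spaces. \emph{J. Funct. Anal.} 256, 2009.

\bibitem{Peyre} R.~Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$
norm, and localization of Wasserstein distance.
\emph{ESAIM Control Optim. Calc. Var.} 24, 2018.

\bibitem{RS} D.~Rudolf and N.~Schweizer. Perturbation theory for Markov chains
via Wasserstein distance. \emph{Bernoulli} 24, 2018. arXiv:1503.04123.

\bibitem{Strassen} V.~Strassen. The existence of probability measures with given
marginals. \emph{Ann. Math. Statist.} 36, 1965.

\end{thebibliography}
\end{document}
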